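\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{mainthm}{Theorem A}

\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\rd}{\operatorname{d}}
\newcommand{\bn}{\beta_n^{(2)}}

\begin{document}

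\begin{center}
{\boldmath\LARGE\bf A short proof of the vanishing of $L^2$-Betti numbers\vspace{0.5ex}\\ for quasi-regular inclusions with the F{\o}lner property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Popa, Shlyakhtenko and Vaes proved that the $L^2$-Betti numbers of an irreducible, unimodular, quasi-regular inclusion of II$_1$ factors $T \subset S$ with the F{\o}lner property vanish in all positive degrees. We give a short proof that starts from the definition of $L^2$-cohomology and makes no use of the tube algebra. The coarse bimodule of the inclusion is the Hilbert space completion of its bar resolution. After cutting down a single tensor leg to a F{\o}lner bimodule, the theorem comes down to the rank-nullity formula for left $S$-modules.
\end{abstract}

\section{Introduction}

By a theorem of Cheeger and Gromov \cite{CG85}, the $L^2$-Betti numbers of an amenable group vanish in every positive degree. In \cite{PSV15}, Popa, Shlyakhtenko and Vaes attached $L^2$-Betti numbers to quasi-regular inclusions $T \subset S$, a class that contains both the crossed products by discrete groups and the symmetric enveloping inclusions of subfactors. They extended the Cheeger-Gromov theorem to this setting, and the goal of this paper is to give a short proof of their result.

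\begin{mainthm}[{\cite[Theorem 8.4]{PSV15}}]
Let $S$ be a II$_1$ factor with separable predual and let $T \subset S$ be an irreducible, quasi-regular, unimodular subfactor with the F{\o}lner property. Then $\bn(T \subset S) = 0$ for all $n \geq 1$.
\end{mainthm}

All definitions are recalled in Section \ref{sec.prelim}. The F{\o}lner property is the amenability assumption under which the theorem is proved in \cite{PSV15}. It is checked there for the inclusions coming from amenable groups, subfactors and tensor categories. We do not revisit these applications, nor the other computations of that paper.

The original proof passes through the tube algebra of the inclusion. One constructs this algebra and its trace, matches its representations with $S$-bimodules, compares cohomology with homology, and expresses the latter as a Tor functor \cite[Proposition 3.2, Theorem 3.4, Proposition 6.4, Theorem 7.1]{PSV15}. A F{\o}lner estimate, in which a trace is weighted by an unbounded dimension operator, then gives a density theorem for kernels of matrices over the tube algebra, and a last homological argument concludes \cite[Lemma 8.9, Theorem 8.8, Lemma 8.7]{PSV15}.

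We use none of these results. Our argument takes place on the coarse bimodule $\cH$ and in the algebra $\cM = \End_{S-S}(\cH)$ with its trace $\mu$, which already occur in the definition of $\bn(T \subset S)$. It has three parts.

{\bf The bar resolution.} The bimodule $\cH$ is the direct sum of the completed terms of the bar resolution of $T \subset S$. So the finite pieces of the bar differential are elements of $\cM$, and cochains are sequences in $L^2(\cM)$.

{\bf One F{\o}lner leg.} Restrict only the last tensor leg of $\cH$ to a finite index $T$-bimodule $K \subset L^2(S)$. We obtain a left $S$-module on which every cycle $\xi$ is the boundary of $\pm \xi \ot 1$. By irreducibility, the $S$-trace of the compression of $a \in \cM$ to this module is $\rd(K) \mu(a)$. When $K$ is almost invariant, rank-nullity then shows that these boundaries are dense among the cycles. This is Proposition \ref{prop.exact}, the only place where the F{\o}lner property is used.

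{\bf From cycles to cocycles.} It follows that a cocycle vanishes on cycles and thus factors through the differential. Linear algebra over the operators affiliated with $\cM$ turns it into a coboundary, up to a projection of small trace.

Several of these ideas have a history. Cutting down cycles to F{\o}lner sets goes back to \cite{CG85}. The rank-nullity count is the one that Elek \cite{E01} used for group rings and that Alekseev and Kyed \cite{AK11} extended to F{\o}lner subalgebras of finite von Neumann algebras. A related count on the bar construction of a group appears in the recent work of Tucker-Drob \cite{TD26} on inner amenability. The last step is the self-injectivity of the algebra of affiliated operators \cite{B82}, which was brought into $L^2$-cohomology in \cite{T06,PT07}. Our Lemmas \ref{lem.trace-formula} and \ref{lem.cochains} have tube algebra counterparts in \cite[Lemma 8.9 and the proof of Proposition 6.4]{PSV15}. The contribution of this paper is the observation that the count can be made directly on $\cH$, with one leg and with dimensions over $S$. Apart from the basic theory of finite index bimodules and of measurable operators, everything that we need is proved below.

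\section{Preliminaries}\label{sec.prelim}

\subsection{Finite index bimodules}\label{sec.bimodules}

Let $T$ be a II$_1$ factor. We write $\ot$ for the Connes tensor product over $T$, with the convention $X^{\ot 0} = L^2(T)$. The following facts are standard, see \cite{PP84,Bi97}. A Hilbert $T$-bimodule $X$ of finite index is a finite direct sum of irreducible ones. We denote by $X^0$ its space of bounded vectors. For two such bimodules, $(X \ot Y)^0$ is the algebraic tensor product of $X^0$ and $Y^0$ over $T$. There exists a \emph{left basis} $\xi_1,\ldots,\xi_m \in X^0$, meaning that $\xi = \sum_j \langle \xi,\xi_j\rangle_T \, \xi_j$ for all $\xi \in X^0$. The formula $\psi(a)_{ij} = \langle \xi_i a,\xi_j \rangle_T$ defines a $*$-homomorphism $\psi : T \to M_m(T)$. The canonical trace on the II$_1$ factor $\End_{T-}(X)$ is $b \mapsto \sum_j \langle b \xi_j,\xi_j\rangle$, and its value at $1$ is the left dimension of $X$.

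If $P \subset Q$ are II$_1$ factors and $P' \cap Q$ is finite dimensional, then an element of $L^1(Q)$ that commutes with $P$ belongs to $P' \cap Q$, as one sees by taking spectral projections. We record two consequences.
\begin{itemize}
\item[(a)] If $P \subset Q$ is irreducible, every normal $P$-central functional on $Q$ is a multiple of the trace.
\item[(b)] Every $T$-bimodular map $c$ from $X^0$ to a Hilbert $T$-bimodule is bounded. Indeed, the matrix $(\langle c(\xi_i),c(\xi_j)\rangle_T)_{ij}$ is an element of $L^1(\psi(1) M_m(T) \psi(1))$ that commutes with $\psi(T)$, so that it is bounded.
\end{itemize}

\subsection{Quasi-regular inclusions and the F{\o}lner property}

For the rest of the paper, $(S,\tau)$ is a II$_1$ factor with separable predual and $T \subset S$ is an irreducible subfactor, with conditional expectation $E$. The quasi-normalizer $\cS$ is the $*$-algebra of all $x \in S$ for which there are finitely many $x_i \in S$ with $xT \subset \sum_i T x_i$ and $Tx \subset \sum_i x_i T$. By a \emph{finite subbimodule}, we mean a finite index $T$-subbimodule $K \subset L^2(S)$. We assume that $T \subset S$ is \emph{quasi-regular}, i.e.\ $\cS'' = S$, and \emph{unimodular}, i.e.\ the left and right dimensions of every finite subbimodule $K$ are equal. We denote their common value by $\rd(K)$.

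The next lemma goes back to \cite{PP84}. We include the usual argument, as in \cite[Lemma 2.5]{PSV15}.

\begin{lemma}\label{lem.basic}
Let $K$ be a finite subbimodule. Then $K^0 = K \cap S$, and multiplication extends to bounded operators $L^2(S) \ot K \to L^2(S)$ and $K \ot L^2(S) \to L^2(S)$. If $K$ is irreducible, its multiplicity in $L^2(S)$ is at most $\rd(K)$.
\end{lemma}

\begin{proof}
Let $Y$ be the column formed by a left basis $y_1,\ldots,y_m$ of $K$. Since $Y a = \psi(a) Y$ for $a \in T$, the element $Y^* Y \in L^1(S)$ commutes with $T$ and thus equals $\rd(K) 1$. So all $y_j$ belong to $S$ and $K^0 = K \cap S$. Identifying $L^2(S) \ot K$ with the space of rows $L^2(S)^m \psi(1)$, multiplication becomes the bounded map $\eta \mapsto \eta Y$. The other side is symmetric. Finally, $r$ orthogonal copies of $K$ give columns $Y_1,\ldots,Y_r$ with the same $\psi$, and $Y_i^* Y_j = \delta_{ij} \rd(K) 1$ for the same reason. The $\rd(K)^{-1} Y_i Y_i^*$ are then orthogonal projections of trace $1$ below $\psi(1)$, which has trace $\rd(K)$. So $r \leq \rd(K)$.
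\end{proof}

It follows that $\cS$ is the union of the spaces $K^0$, and that for finite subbimodules $G$ and $K$, the closed linear span $[GK]$ of $G^0 K^0$ is again a finite subbimodule. Moreover, $L^2(S)$ is the direct sum of countably many isotypic components $L_\alpha$, each of finite index. Taking finite sums of these, we fix once and for all finite subbimodules $K_1 \subset K_2 \subset \cdots$ such that
\begin{equation}\label{eq.exhaustion}
1 \in K_1 \;\; , \quad [K_k K_k] \subset K_{k+1} \;\; , \quad\text{every finite subbimodule lies in some } K_k \; .
\end{equation}

For a set $\cF$ of isotypic classes, write $L_\cF = \bigoplus_{\alpha \in \cF} L_\alpha$. Given a finite set $\cG$ of classes that is closed under conjugation, join $\alpha$ and $\beta$ by an edge when $L_\beta$ is not orthogonal to $[L_\cG L_\alpha]$. Let $\bd_\cG \cF$ consist of both endpoints of all edges that leave $\cF$.

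\begin{definition}[{\cite[Definition 8.3]{PSV15}}]
The inclusion $T \subset S$ has the \emph{F{\o}lner property} if for all such $\cG$ and all $\eps > 0$, there is a finite set $\cF$ with $\rd(L_{\bd_\cG \cF}) < \eps \rd(L_\cF)$.
\end{definition}

Since $[L_\cG L_\cF] \subset L_{\cF \cup \bd_\cG \cF}$, the F{\o}lner property implies the following condition, which is all that we use.
\begin{itemize}
\item[(F)] For every $k$ and $\eps > 0$, there is a finite subbimodule $K \neq 0$ with $\rd([K_k K]) \leq (1+\eps) \rd(K)$.
\end{itemize}

\subsection{\boldmath $L^2$-cohomology and $L^2$-Betti numbers}\label{sec.def-betti}

We recall the definitions of \cite[Section 4]{PSV15}. Put
$$\cL = \bigoplus_{n \geq 0} L^2(S)^{\ot n} \;\; , \quad \cH = L^2(S) \ot \cL \ot L^2(S) \quad\text{and}\quad \cM = \End_{S-S}(\cH) \; .$$
Write $\cL$ as a direct sum of finite index bimodules and let $(\xi_i)$ be the union of left bases of the summands. Define a normal faithful weight on $\cM$ by
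\begin{equation}\label{eq.mu}
\mu(a) = \sum_i \langle a (1 \ot \xi_i \ot 1), 1 \ot \xi_i \ot 1 \rangle \; .
\end{equation}
This uses the left trace on $\End_{T-T}(\cL)$, while \cite{PSV15} uses the geometric mean of the left and right traces. They agree by unimodularity, because the property that all subbimodules have equal left and right dimension passes to tensor products (this is the multiplicativity of the minimal index, see \cite{LR95}). We check in Lemma \ref{lem.tracial} that $\mu$ is a semifinite trace.

Let $C^n$ be the space of $T$-bimodular maps from the $n$-fold algebraic tensor product $\cS \ot_T \cdots \ot_T \cS$ to $\cH$. For $n=0$, these are the $T$-central vectors. The differential $\delta : C^n \to C^{n+1}$ is
\begin{align*}
(\delta c)(x_1 \ot \cdots \ot x_{n+1}) = x_1 \, c(x_2 \ot \cdots \ot x_{n+1}) &+ \sum_{i=1}^n (-1)^i c(x_1 \ot \cdots \ot x_i x_{i+1} \ot \cdots \ot x_{n+1}) \\
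&+ (-1)^{n+1} c(x_1 \ot \cdots \ot x_n) \, x_{n+1} \; .
\end{align*}
The cohomology $H^n$ of this complex is a left $\cM$-module, and $\bn(T \subset S) = \dim_\cM H^n$. Here, for a left $\cM$-module $V$,
$$\dim_\cM V = \sup \{ \mu(f) \dim_{f \cM f}(fV) \mid f \in \cM \text{ a projection with } \mu(f) < \infty \} \; ,$$
where $\dim_{f\cM f}$ is the supremum of the dimensions of the finitely generated projective submodules, see \cite[Section 6.1]{L02} and \cite[Definition A.14]{KPV13}.

We only need the easy half of Sauer's criterion \cite[Theorem 2.4]{S03}: \emph{if every element of $V$ is annihilated by projections $q \in \cM$ with $\mu(1-q)$ arbitrarily small, then $\dim_\cM V = 0$.} Indeed, every element of $fV$ is then annihilated by the projections $q \wedge f$, and $\mu(f - q \wedge f) \leq \mu(1-q)$. No nonzero element of $(f\cM f)^m$ has this property, so that $fV$ has no nonzero finitely generated projective submodule.

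\section{A trace formula on the coarse bimodule}

Let $\cN$ be the commutant of the \emph{left} action of $S$ on $\cH$. This is a semifinite factor, and we denote by $\Tr$ the trace that gives the $S$-dimension, with associated norm $\|\cdot\|_2$. The algebra $\cN$ contains $\cM$ and the operators $\rho(x)$, $x \in S$, of right multiplication. For every finite subbimodule $K$, it also contains the projection
$$e_K : \cH \to L^2(S) \ot \cL \ot K \; .$$
Write $e = e_{L^2(T)}$. The vectors $1 \ot \xi_i \ot 1$ in \eqref{eq.mu} form a basis of the left $S$-module $e\cH$. Therefore, if $a \in \cM$ and if $(y_j)$ is a left basis of $K$, we have
\begin{equation}\label{eq.two}
\mu(a^* a) = \|a e\|_2^2 \quad\text{and}\quad e_K = \sum_j \rho(y_j) \, e \, \rho(y_j)^* \; .
\end{equation}
For $n \geq 0$ and $k \geq 1$, let $p_{n,k} \in \cM$ be the projection onto
$$\cH_{n,k} = L^2(S) \ot K_k^{\ot n} \ot L^2(S) \; .$$
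It commutes with all $e_K$ and satisfies $\mu(p_{n,k}) < \infty$.

\begin{lemma}\label{lem.trace-formula}
Let $K$ be a finite subbimodule and $q \in \cM$ a projection with $\mu(q) < \infty$. Then
$$\Tr(q e_K q) = \rd(K) \, \mu(q) \; . \qquad\text{In particular,}\quad \Tr(q \wedge e_K) \leq \rd(K) \, \mu(q) \; .$$
\end{lemma}

\begin{proof}
The operator $h = q e q$ has trace $\mu(q)$ and commutes with $\rho(T)$. So $x \mapsto \Tr(h \rho(x))$ is a normal $T$-central functional on $S$, which equals $\mu(q) \tau$ by irreducibility. Since $q$ commutes with $\rho(S)$, it follows from \eqref{eq.two} that
$$\Tr(q e_K q) = \sum_j \Tr\bigl(\rho(y_j) \, h \, \rho(y_j)^*\bigr) = \mu(q) \sum_j \tau(y_j y_j^*) = \mu(q) \rd(K) \; .$$
The inequality follows because $q \wedge e_K \leq q e_K q$.
\end{proof}

That $\mu$ is a trace is presupposed in the definition of $\bn(T \subset S)$. It can be verified by the same argument.

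\begin{lemma}\label{lem.tracial}
The weight $\mu$ is a semifinite trace.
\end{lemma}

\begin{proof}
The projections $p_k = \sum_{n \leq k} p_{n,k}$ have finite weight, commute with $e$ and increase to $1$. Thus $\mu(a^* a) = \sup_{k,l} \|p_l a p_k e\|_2^2$, and it suffices to show that $\|ae\|_2 = \|a^* e\|_2$ for $a \in p_k \cM p_k$.

Let $K$ be an irreducible finite subbimodule and take $y \in K^0$ with $\tau(y^* y) = 1$. Let $\End_{T-}(K)$ act on the last leg of $e_K \cH$. On this factor, $b \mapsto \Tr(b \, a e a^*)$ is a normal functional that is central for the irreducible subfactor $\rho(T) e_K$. So it is a multiple of the canonical trace. The latter takes the value $\rd(K)$ at $e_K$ and the value $1$ at $\rho(y) e \rho(y)^*$. We get that
$$\|e_K a e\|_2^2 = \rd(K) \, \|e \rho(y^*) a e\|_2^2 \; .$$
When we replace $(a,K,y)$ by $(a^*,K^*,y^*)$, the operator $e \rho(y^*) a e$ is replaced by its adjoint, while $\rd(K^*) = \rd(K)$ by unimodularity. So $\|e_K a e\|_2 = \|e_{K^*} a^* e\|_2$. Now sum the squares over a decomposition of $L^2(S)$ into irreducibles.
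\end{proof}

\section{Exactness of the bar resolution}

For $n \geq 1$, consider the bar differential
$$\partial(x_0 \ot \cdots \ot x_{n+1}) = \sum_{i=0}^n (-1)^i \, x_0 \ot \cdots \ot x_i x_{i+1} \ot \cdots \ot x_{n+1} \; .$$
On $\cH_{n,k}$, each term multiplies two legs of which at least one equals $K_k$. By Lemma \ref{lem.basic} and \eqref{eq.exhaustion}, $\partial$ is a bounded $S$-bimodular map from $\cH_{n,k}$ to $\cH_{n-1,k+1}$. Extending it by zero, we obtain elements
$$\partial_{n,k} \in p_{n-1,k+1} \, \cM \, p_{n,k} \quad\text{with}\quad \partial_{n,k+1} \, p_{n,k} = \partial_{n,k} \; .$$
The following proposition says that every cycle in $\cH_{n,k}$ is a limit of boundaries that lie in $\cH_{n,k}$.

\begin{proposition}\label{prop.exact}
Assume that (F) holds and fix $n,k \geq 1$. Let $z \in \cM$ be the projection onto $\cH_{n,k} \cap \Ker \partial_{n,k}$ and let $r_l \in \cM$ be the range projection of $\partial_{n+1,l}$. Then $z = \bigvee_{l \geq k} (z \wedge r_l)$.
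\end{proposition}

\begin{proof}
Write $p = p_{n,k}$ and $w = \bigvee_{l \geq k} (z \wedge r_l)$. Let $s$ be the range projection of $\partial_{n,k}$, so that $\mu(s) = \mu(p) - \mu(z)$. Given $\eps > 0$, take $K$ as in (F) and put $K^+ = [K_k K]$. Consider the restriction of $\partial$ to the left $S$-module
$$W = p e_K \cH = L^2(S) \ot K_k^{\ot n} \ot K \; .$$

\emph{Its range lies under $s \wedge e_{K^+}$.} Indeed, each term of $\partial$ either leaves the last leg unchanged or multiplies it on the left by $K_k$.

\emph{Its kernel lies under $w \wedge e_K$.} Take $l \geq k$ with $K \subset K_l$. For $\xi \in W$, we have $\xi \ot 1 \in \cH_{n+1,l}$ and
$$\partial(\xi \ot 1) = (\partial \xi) \ot 1 + (-1)^{n+1} \xi \; ,$$
as one checks on elementary tensors. So if $\partial \xi = 0$, then $\xi \in (z \wedge r_l)\cH$.

The $S$-dimension of $W$ is the sum of the $S$-dimensions of this kernel and of the closure of this range. By Lemma \ref{lem.trace-formula},
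$$\rd(K) \, \mu(p) = \Tr(p e_K) \leq \Tr(w \wedge e_K) + \Tr(s \wedge e_{K^+}) \leq \rd(K) \, \mu(w) + (1+\eps) \rd(K) \, \mu(s) \; .$$
Dividing by $\rd(K)$ and letting $\eps \to 0$, we find that $\mu(w) \geq \mu(p) - \mu(s) = \mu(z)$. Since $w \leq z$ and $\mu(z) < \infty$, it follows that $w = z$.
\end{proof}

\section{\boldmath Vanishing of $L^2$-Betti numbers}

By the criterion at the end of Section \ref{sec.def-betti}, Theorem A is a consequence of the following statement.

\begin{theorem}\label{thm.cocycle}
Assume that (F) holds. Let $n \geq 1$ and let $c \in C^n$ be a cocycle. For every $\eps > 0$, there exists a projection $q \in \cM$ such that $\mu(1-q) < \eps$ and $qc$ is a coboundary.
\end{theorem}

The proof needs two lemmas, which do not involve the F{\o}lner property. The first one rewrites the cochain complex in terms of $\cM$.

\begin{lemma}\label{lem.cochains}
As a left $\cM$-module, $C^n$ can be identified with the space of sequences $(c_k)_{k \geq 1}$ satisfying $c_k \in L^2(\cM) p_{n,k}$ and $c_{k+1} p_{n,k} = c_k$. Under this identification, $(\delta c)_k = c_{k+1} \partial_{n+1,k}$.
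\end{lemma}

\begin{proof}
Write $X = K_k^{\ot n}$. The $T$-bimodular maps $c : X^0 \to \cH$ form a Hilbert space $C^n_k$ for the norm $(\sum_j \|c(\xi_j)\|^2)^{1/2}$, where $(\xi_j)$ is a left basis of $X$. Convergence in this norm implies pointwise convergence. For $a \in \cM p_{n,k}$, define $\theta(a) \in C^n_k$ by $\theta(a)(\xi) = a(1 \ot \xi \ot 1)$. By \eqref{eq.mu}, $\theta$ extends to an $\cM$-linear isometry from $L^2(\cM) p_{n,k}$ to $C^n_k$.

This isometry is onto. Indeed, the maps $c$ with values in $K_l \ot \cL \ot K_l$ for some $l$ are dense in $C^n_k$. Such a $c$ is bounded by (b) in Section \ref{sec.bimodules}. Denoting by $m$ the two bounded multiplication maps of Lemma \ref{lem.basic}, we have $c = \theta(a)$ for $a = (m \ot 1 \ot m)(1 \ot c \ot 1) \in \cM p_{n,k}$.

Since $\cS = \bigcup_k K_k^0$, an element of $C^n$ is a sequence of elements of the $C^n_k$ that is compatible with restriction. Restriction from $C^n_{k+1}$ to $C^n_k$ corresponds to right multiplication by $p_{n,k}$, and $\delta : C^n_{k+1} \to C^{n+1}_k$ corresponds to right multiplication by $\partial_{n+1,k}$. On $\theta(\cM p_{n,k+1})$, both statements follow from the definitions, because the elements of $\cM$ are $S$-bimodular. They hold in general by continuity.
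\end{proof}

The $\mu$-measurable operators affiliated with $\cM$ form a $*$-algebra that is complete for the topology of convergence in measure \cite{N74}. Let $\cU$ be the ideal of those operators whose left and right supports have finite trace. It contains $L^2(\cM) p$ for every projection $p$ of finite trace. Every $x \in \cU$ is affiliated with a finite corner of $\cM$ and thus has a partial inverse in $\cU$. So the range projection of $x$ belongs to $x \, \cU$. The second lemma is the self-injectivity of \cite{B82}, in the form that we need.

\begin{lemma}\label{lem.extend}
Let $p \in \cM$ be a projection of finite trace and $I \subset p \, \cU$ a right ideal of $\cU$. Every right $\cU$-linear map $\varphi : I \to \cU$ is given by left multiplication with an element of $\cU$.
\end{lemma}

\begin{proof}
The ideal $I$ contains the range projections of its elements. In particular, if $f,f' \in I$ are projections, then $f \vee f' \in I$, this being the range projection of $f + f'$. So we can choose increasing projections $f_j \in I$ such that $\mu(f_j)$ tends to the supremum $t \leq \mu(p)$ of the traces of all projections in $I$. For $i < j$, the right support of $\varphi(f_j) - \varphi(f_i)$ lies under $f_j - f_i$. Hence $\varphi(f_j)$ converges in measure to an element $u \in \cU p$, and $u f_j = \varphi(f_j)$ for all $j$.

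Let $f \in I$ be any projection. Then $(\varphi(f) - uf)(f \wedge f_j) = 0$ and
$$\mu(f - f \wedge f_j) = \mu(f \vee f_j - f_j) \leq t - \mu(f_j) \to 0 \; .$$
So $\varphi(f) = uf$. If $x \in I$ has range projection $f$, we get that $\varphi(x) = \varphi(f) x = ux$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cocycle}]
Write $c = (c_k)$ as in Lemma \ref{lem.cochains} and consider the right $\cU$-modules $P_j = \bigcup_k p_{j,k} \, \cU$. Left multiplication by $\partial_{n,k}$ and by $c_k$ on $p_{n,k} \, \cU$ defines right $\cU$-linear maps
$$D : P_n \to P_{n-1} \quad\text{and}\quad \gamma : P_n \to \cU \; .$$

We first show that $\gamma$ vanishes on $\Ker D$. Fix $k$ and take $z$ and $r_l$ as in Proposition \ref{prop.exact}. Since $c$ is a cocycle, $c_{l+1} \partial_{n+1,l} = 0$ and thus $c_{l+1} r_l = 0$. For $l \geq k$, it follows that
$$c_k (z \wedge r_l) = c_{l+1} (z \wedge r_l) = 0 \; .$$
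By Proposition \ref{prop.exact}, $c_k z = 0$. If $x \in p_{n,k} \, \cU$ and $Dx = 0$, then $x = zx$, so that $\gamma(x) = 0$.

So $\varphi(Dx) = \gamma(x)$ is a well defined $\cU$-linear map on $B_0 = D(P_n)$. We extend it successively to the modules $B_k = B_0 + p_{n-1,k} \, \cU$. Once $\varphi$ is defined on $B_{k-1}$, Lemma \ref{lem.extend} says that on $B_{k-1} \cap p_{n-1,k} \, \cU$, it is left multiplication by some $u \in \cU$. We put $\varphi(y + x) = \varphi(y) + ux$ for $y \in B_{k-1}$ and $x \in p_{n-1,k} \, \cU$. In this way, we obtain a $\cU$-linear map $\varphi : P_{n-1} \to \cU$ with $\varphi \circ D = \gamma$. The operators $u_k = \varphi(p_{n-1,k})$ belong to $\cU p_{n-1,k}$ and satisfy
$$u_{k+1} \, p_{n-1,k} = u_k \quad\text{and}\quad u_{k+1} \, \partial_{n,k} = \varphi(D p_{n,k}) = c_k \; .$$

Finally, take spectral projections $q_k$ of $|u_k^*|$ such that $q_k u_k$ is bounded and $\mu(1-q_k) < 2^{-k} \eps$. Put $q = \bigwedge_k q_k$, so that $\mu(1-q) < \eps$. By Lemma \ref{lem.cochains}, the elements $b_k = q u_k \in \cM p_{n-1,k}$ define a cochain $b \in C^{n-1}$ with $\delta b = qc$.
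\end{proof}

\begin{thebibliography}{KPV13}\setlength{\itemsep}{0mm}\small

\bibitem[AK11]{AK11} V. Alekseev and D. Kyed, Amenability and vanishing of $L^2$-Betti numbers: an operator algebraic approach. {\it J. Funct. Anal.} {\bf 263} (2012), 1103-1128.

\bibitem[B82]{B82} S.K. Berberian, The maximal ring of quotients of a finite von Neumann algebra. {\it Rocky Mountain J. Math.} {\bf 12} (1982), 149-164.

\bibitem[Bi97]{Bi97} D. Bisch, Bimodules, higher relative commutants and the fusion algebra associated to a subfactor. {\it Fields Inst. Commun.} {\bf 13} (1997), 13-63.

\bibitem[CG85]{CG85} J. Cheeger and M. Gromov, $L_2$-cohomology and group cohomology. {\it Topology} {\bf 25} (1986), 189-215.

\bibitem[E01]{E01} G. Elek, On the analytic zero divisor conjecture of Linnell. {\it Bull. London Math. Soc.} {\bf 35} (2003), 236-238.

\bibitem[KPV13]{KPV13} D. Kyed, H.D. Petersen and S. Vaes, $L^2$-Betti numbers of locally compact groups and their cross section equivalence relations. {\it Trans. Amer. Math. Soc.} {\bf 367} (2015), 4917-4956.

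\bibitem[LR95]{LR95} R. Longo and J.E. Roberts, A theory of dimension. {\it K-Theory} {\bf 11} (1997), 103-159.

\bibitem[L02]{L02} W. L\"{u}ck, $L^2$-invariants: theory and applications to geometry and K-theory. Springer-Verlag, Berlin, 2002.

\bibitem[N74]{N74} E. Nelson, Notes on non-commutative integration. {\it J. Funct. Anal.} {\bf 15} (1974), 103-116.

\bibitem[PT07]{PT07} J. Peterson and A. Thom, Group cocycles and the ring of affiliated operators. {\it Invent. Math.} {\bf 185} (2011), 561-592.

\bibitem[PP84]{PP84} M. Pimsner and S. Popa, Entropy and index for subfactors. {\it Ann. Sci. \'{E}cole Norm. Sup.} {\bf 19} (1986), 57-106.

\bibitem[PSV15]{PSV15} S. Popa, D. Shlyakhtenko and S. Vaes, Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions. {\it Int. Math. Res. Not. IMRN} (2018), 2241-2331. arXiv:1511.07329.

\bibitem[S03]{S03} R. Sauer, $L^2$-Betti numbers of discrete measured groupoids. {\it Internat. J. Algebra Comput.} {\bf 15} (2005), 1169-1188.

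\bibitem[T06]{T06} A. Thom, $L^2$-cohomology for von Neumann algebras. {\it Geom. Funct. Anal.} {\bf 18} (2008), 251-270.

\bibitem[TD26]{TD26} R. Tucker-Drob, Vanishing of $\ell^2$-Betti numbers for inner amenable groups. {\it Preprint.} arXiv:2608.08150.

\end{thebibliography}

\end{document}
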